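# Predicting with Distributions: When Do the Two Learners Compose?

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Predicting with Distributions model of Kearns and Wu, a hidden classifier decides which of two unknown distributions generates an outcome. They showed how to combine a noise-tolerant concept learner with a distribution learner under either of two additional hypotheses on the distribution class. We replace both hypotheses by one strictly weaker condition, and prove that it is necessary and sufficient for a black-box reduction. We then show that the two learners alone do not suffice for any efficient algorithm, even when the concepts are conjunctions, if learning parity with noise is subexponentially hard. We also disprove the conjecture that general Gaussians have a small fixed class of distinguishing events.

## 1 Introduction

We study the *Predicting with Distributions* (PwD) model of Kearns and Wu [KW17]. A context $x$ is drawn from an unknown distribution, and an unknown concept $c\in\mathcal C$ assigns it a hidden bit. An outcome $y$ is then drawn from $P_{c(x)}$, where $P_0,P_1$ are unknown members of a class $\mathcal P$. From pairs $(x,y)$, the learner must estimate the conditional law of $y$ given $x$.

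The model poses a question about composition. Suppose that $\mathcal C$ is learnable under classification noise (CN) and that $\mathcal P$ is learnable from samples. Must $(\mathcal C,\mathcal P)$ be efficiently learnable? Kearns and Wu give a positive answer in two cases. Their *forward* reduction assumes a fixed polynomial-size list of events that distinguishes any two distant members of $\mathcal P$. Their *reverse* reduction assumes an algorithm that recovers both components of a mixture. To our knowledge, these remain the strongest general results for the model.

We show that some additional hypothesis is needed, and we determine the weakest one under which a black-box reduction exists.

### 1.1 Our Results and Techniques

The condition is the existence of a *separator*. This is an efficient algorithm that sees unlabeled samples from a mixture of $P_0$ and $P_1$ and outputs a bounded function whose means under $P_0$ and $P_1$ noticeably differ. It need not learn either component, and it may succeed with only inverse-polynomial probability.

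**Theorem 1 (Informal Statement, Characterization).** *A class $\mathcal P$ admits a black-box reduction from PwD learning to CN learning, valid for every concept class, if and only if $\mathcal P$ is efficiently learnable and has a separator.*

Each hypothesis of [KW17] gives a separator, and some classes with separators satisfy neither. Every class learnable from statistical queries also has a separator. Sufficiency follows the outline of the forward reduction. For necessity, we build a CN learner that reveals the target only when it is given labels correlated with the target. A moment argument then extracts a separator from any reduction that can produce such labels.

Theorem 1 leaves room for algorithms that exploit the structure of $\mathcal C$. Our second result rules these out in general, using learning parity with noise (LPN).

**Theorem 2 (Informal Statement, Hardness).** *There is an efficiently learnable class $\mathcal P_\oplus$ with the following property. If conjunctions together with $\mathcal P_\oplus$ are PwD-learnable, then constant-noise LPN in dimension $d$ can be solved in time $2^{O(\sqrt{d\log d})}$.*

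The best known running time for LPN is $2^{O(d/\log d)}$ [BKW03]. The proof converts LPN samples into an exact PwD instance. The context is a list of guesses about the secret. If all guesses are right, the outcome is an almost noiseless equation, and otherwise it is uniform. With a less natural concept class, we also obtain hardness from polynomial-time assumptions (Theorem 7).

Finally, [KW17] conjecture that general Gaussians satisfy the hypothesis of the forward reduction.

**Theorem 3 (Informal Statement, Gaussians).** *General Gaussians have a separator, but no polynomial-size fixed class of distinguishing events.*

### 1.2 Related Works

Our positive result reuses three ideas from [KW17]: noisy labels obtained from a distinguishing event, the stability of a learner under slight contamination, and selection by likelihood. The first goes back to the weak predictors of co-training [BM98]. Our converse fixes all but one argument of a many-sample computation. A related step appears in the simulation of multi-sample statistical queries in [BKW03].

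Chen, De and Vijayaraghavan [CDV20] view LPN as a mixture of a hyperplane and the whole space. We need more, since the identity of the component must be a noise-tolerantly learnable function of an observed context. Writing dense equations as sparse combinations from a table is a known device [BBTV24], as is encoding constraints by indicator vectors [DV21]. Hardness of LPN against time $2^{d^{1/2+\epsilon}}$ has been assumed before, for example in [YZW+19].

## 2 Preliminaries

### 2.1 Model: PwD-Learning

Contexts have length $n$ and outcomes have length $k$. The oracle $\mathrm{Gen}$ returns $(x,y)$ with $x\sim\mathcal D$ and $y\sim P_{c(x)}$. We write $w_i=\Pr[c(x)=i]$, so that $y$ has law $Q=w_0P_0+w_1P_1$. For a model $T=(h,\hat P_0,\hat P_1)$, let
$$\mathrm{err}(T)=\mathbb E_x\,\mathrm{KL}(P_{c(x)}\|\hat P_{h(x)}),\qquad \mathrm{err}_{tv}(T)=\mathbb E_x\,\mathrm{TV}(P_{c(x)},\hat P_{h(x)}).$$
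Logarithms are natural unless a base is shown.

The pair $(\mathcal C,\mathcal P)$ is *PwD-learnable* if, for all $\mathcal D,c,P_0,P_1$, one algorithm achieves $\mathrm{err}(T)\le\varepsilon$ with probability $1-\delta$ in time $\mathrm{poly}(n,k,1/\varepsilon,1/\delta)$. Hypotheses and densities must be efficiently evaluable, but may lie outside $\mathcal C$ and $\mathcal P$. Our positive result is proper whenever the two given learners are.

**Assumption 1 (Boundedness).** Every target and hypothesis distribution satisfies $|\log P(y)|\le M$ for a known $M\le\mathrm{poly}(k)$.

On a finite outcome space this is the standing assumption of [KW17]. We make it everywhere except in the discussion of Gaussians. It gives $\mathrm{KL}(P\|P')\le\int(P-P')\log(P/P')\le4M\,\mathrm{TV}(P,P')$. Together with Pinsker's and Jensen's inequalities, this yields
$$2\,\mathrm{err}_{tv}(T)^2\le\mathrm{err}(T)\le4M\,\mathrm{err}_{tv}(T).\tag{1}$$

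**Lemma 1 (Selection).** *Suppose a polynomial-time procedure outputs a model with $\mathrm{err}\le\varepsilon/2$ with inverse-polynomial probability. Then $(\mathcal C,\mathcal P)$ is PwD-learnable.*

*Proof.* Repeat the procedure to get a polynomial-size list of $L$ models that contains a good one with probability $1-\delta/2$. The expected log-loss of a model is its error plus a constant that does not depend on the model. By Hoeffding's inequality, $O(M^2\varepsilon^{-2}\log(2L/\delta))$ examples estimate all these losses to within $\varepsilon/4$ with probability $1-\delta/2$. Output the empirical minimizer. ∎

### 2.2 Related Learning Models

**CN learning** [AL88]. The learner receives $\varepsilon,\delta,\theta$ and $\mathrm{poly}(n,1/\varepsilon,1/\delta,1/\theta)$ examples. Labels are flipped independently at an unknown rate $\eta\le(1-\theta)/2$. With probability $1-\delta$, it must return $h$ with $\Pr[h\ne c]\le\varepsilon$. A class is *CN learnable* if it has such a learner running in polynomial time. Conjunctions are CN learnable. Moreover, expectations of bounded functions of $(x,c(x))$ can be estimated from noisy examples in polynomial time [Kea98].

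**Distribution learning** [KMR+94]. The class $\mathcal P$ is *efficiently learnable* if a polynomial-time algorithm, given samples from $P\in\mathcal P$, finds $\hat P$ with $\mathrm{KL}(P\|\hat P)\le\varepsilon$ with probability $1-\delta$.

It is *SQ-learnable* [Kea98, FGR+17] if this can be done, with probability $9/10$, from adaptive queries for means of $[0,1]$-valued functions. Each query is answered arbitrarily within an inverse-polynomial tolerance. SQ-learnable classes are efficiently learnable, by using empirical means.

## 3 Separators

A *test* is an efficiently computable function $\varphi$ from outcomes to $[0,1]$. Its *gap* is $|P_0(\varphi)-P_1(\varphi)|$, where $P(\varphi)$ denotes the mean. A $\xi$-distinguishing event is an event whose indicator has gap at least $\xi$.

For $\gamma\in(0,1/2]$, call the mixture $Q$ *$\gamma$-separated* if $\min(w_0,w_1)\ge\gamma$ and $\mathrm{TV}(P_0,P_1)\ge\gamma$.

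**Definition 1 (Separator).** A separator for $\mathcal P$ is a randomized algorithm that receives $\gamma$ and samples from a mixture of two members of $\mathcal P$. It runs in time $\mathrm{poly}(k,1/\gamma)$ and outputs a test. If the mixture is $\gamma$-separated, the expected gap of the test must be at least $1/\mathrm{poly}(k,1/\gamma)$.

**Lemma 2.** *Each of the following conditions gives a separator for $\mathcal P$.*

1. *(Forward hypothesis.) In time $\mathrm{poly}(k,1/\gamma)$ one can list events so that every pair with KL divergence at least $\gamma$ has a $1/\mathrm{poly}(k,1/\gamma)$-distinguishing event in the list.*
2. *(Reverse hypothesis.) Both components of a mixture can be learned efficiently in KL divergence, whenever both weights and the divergence between the components are at least inverse polynomial.*
3. *The class $\mathcal P$ is SQ-learnable.*

*Proof.* A $\gamma$-separated mixture has $\mathrm{KL}(P_0\|P_1)\ge2\gamma^2$. In case 1, output a random event from the list for $2\gamma^2$.

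In case 2, learn both components to total variation $\gamma/8$ and output the event $\{\hat P_0>\hat P_1\}$. When learning succeeds, its gap is at least $\mathrm{TV}(\hat P_0,\hat P_1)-\gamma/4\ge\gamma/2$.

In case 3, suppose that $q$ queries of tolerance $\tau$ achieve total variation $\gamma/4$. Answer the queries by empirical means under $Q$, all accurate to $\tau/2$ with probability $9/10$. Output a uniformly random one of the queries.

To analyze this, couple the run with two runs on the targets $P_0$ and $P_1$, in which any invalid answer is replaced by the exact mean. If all estimates are accurate and all gaps are at most $\tau/2$, the three runs coincide. Their common output cannot be $\gamma/4$-close to both targets. So with probability at least $7/10$ some query has gap above $\tau/2$, and the expected gap is at least $\tau/(4q)$. ∎

Appendix B.1 gives a learnable class that has a separator and violates both conditions 1 and 2.

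## 4 Reduction with a Separator

**Theorem 4 (Formal version of Theorem 1, sufficiency).** *If $\mathcal C$ is CN learnable, and $\mathcal P$ is efficiently learnable and has a separator, then $(\mathcal C,\mathcal P)$ is PwD-learnable.*

The reduction first turns a test into noisy labels. It then uses the learned concept to sort the outcomes. Mixtures that are not separated are handled directly.

### 4.1 CN Learning with a Test

**Lemma 3.** *Given $\beta,\xi>0$ and a test of gap at least $\xi$, one can find $h$ with $\Pr[h\neq c]\le\beta$ in time $\mathrm{poly}(n,k,1/\beta,1/\xi)$, with probability inverse polynomial in these parameters.*

*Proof.* Let $\Delta$ be the gap of the test $\varphi$. Let $\sigma$ be the sign of $P_1(\varphi)-P_0(\varphi)$, and let $\mu=(P_0(\varphi)+P_1(\varphi))/2$. Give the example $(x,y)$ the label 1 with probability
$$\tfrac12+\tfrac{\sigma}{2}(\varphi(y)-\mu).$$
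For every $x$, this label equals $c(x)$ with probability exactly $1/2+\Delta/4$. So it simulates a CN oracle with $\theta=\xi/2$.

Suppose the CN learner needs $m'$ examples for error $\beta$ and confidence $9/10$. Guess $\sigma$, and guess $\mu$ on a grid of spacing $1/(10m')$. With probability $\Omega(1/m')$, the sign is right and the guess is within one grid step of $\mu$. The simulated sample is then within total variation $1/20$ of a true CN sample. ∎

### 4.2 Learning the Distributions

*Proof of Theorem 4.* Put $\alpha=\varepsilon/(16M)$. By (1) and Lemma 1, it suffices to achieve $\mathrm{err}_{tv}\le2\alpha$ with inverse-polynomial probability.

Suppose the distribution learner needs $m$ samples to achieve total variation $\alpha$ with probability $9/10$. Set $\gamma=\min\{\alpha,1/(20m)\}$. If its samples instead come from a law within total variation $\gamma$ of the target, it still succeeds with probability $0.85$.

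We toss a coin to guess which of the following cases holds. Any subroutine that exceeds its time bound is stopped.

*The mixture is not $\gamma$-separated.* Let $P_i$ be the heavier component. Then $\mathrm{TV}(Q,P_i)=w_{1-i}\mathrm{TV}(P_0,P_1)\le\gamma$. Run the distribution learner on $Q$, and use its output $\hat P$ for every context. With probability $0.85$,
$$\mathrm{err}_{tv}\le\mathrm{TV}(P_i,\hat P)+w_{1-i}\mathrm{TV}(P_0,P_1)\le\alpha+\gamma .$$

*The mixture is $\gamma$-separated.* Let $\xi$ be the separator's guaranteed expected gap. With probability at least $\xi/2$, its test has gap at least $\xi/2$. Apply Lemma 3 with $\beta=\gamma^2/2$, and suppose it succeeds. Then for both $i$,
$$\Pr[h=i]\ge\gamma/2,\qquad\Pr[c\ne i\mid h=i]\le\gamma .$$
So the law of $y$ given $h(x)=i$ is within $\gamma$ of $P_i$.

Draw $\lceil40m/\gamma\rceil$ examples. By Markov's inequality, each value of $h$ occurs at least $m$ times with probability at least $19/20$. Run the distribution learner on the first $m$ outcomes of each kind. With probability at least $0.6$ both runs succeed, and then $\mathrm{err}_{tv}\le\alpha+\beta$. ∎

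Boundedness was used only in (1) and Lemma 1. If hypothesis distributions can be sampled, we may select among the joint laws of $(x,y)$ by a Scheffé tournament [DL01]. This gives $\mathrm{err}_{tv}\le\varepsilon$ without Assumption 1.

## 5 Necessity of Separators

**Definition 2 (Black-Box Reduction).** A black-box reduction for $\mathcal P$ is an algorithm that PwD-learns $(\mathcal C,\mathcal P)$ for every $\mathcal C$, given oracle access to any CN learner for $\mathcal C$ and to the hypotheses it returns. The CN learner has a known polynomial sample size, and may be inefficient or improper. The reduction's polynomial time bound depends on the CN learner only through this sample size. Its output $h$ is a circuit that may call the returned hypotheses.

Both reductions of [KW17], and that of Theorem 4, have this form.

**Theorem 5 (Formal version of Theorem 1, necessity).** *If $\mathcal P$ has a black-box reduction, then $\mathcal P$ is efficiently learnable and has a separator.*

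Learnability follows by taking $c\equiv0$, a one-point context distribution, and $P_0=P_1$. We construct the separator in three steps.

1. We build a CN learner that reveals $c$ only if a correlation check passes.
2. We show that the reduction must pass this check.
3. We isolate the influence of one outcome on the check.

### 5.1 A Guarded CN Learner

Fix $c:\{0,1\}^n\to\{0,1\}$ and $w\in[1/n,1-1/n]$. On parameters $\varepsilon',\delta',\theta$, the learner $A_{c,w}$ sets
$$\tau=\frac{\theta}{2n},\qquad K=\Big\lceil\frac1{\delta'\tau^{4}}\Big\rceil,$$
and takes $\Theta\big((nK+\log(4/\delta'))/(\varepsilon'\theta)^2\big)$ examples. It then acts as follows.

- If the sample has fewer than $K$ distinct points, it returns the table of majority labels, with value 0 elsewhere.
- Otherwise it takes the first $K$ distinct points. For each such point $u$, it sets $\lambda_u=\pm1/(K\tau)$, with sign $+$ if the first label of $u$ is 1. All other $\lambda_u$ are zero. It returns $c$ if
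$$\sum_u\lambda_u\,(c(u)-w)\ge1,\tag{2}$$
and the zero function if not.

The vector $\lambda$ depends on the call only, and not on $c$ or $w$. It satisfies
$$\|\lambda\|_2^2=1/(K\tau^2)\le\delta'\tau^2\le n^{-2}.\tag{3}$$

**Lemma 4.** *$A_{c,w}$ is a CN learner for the class $\{c\}$, under every context distribution.*

*Proof.* Consider $c$ together with the at most $2^{nK}$ functions that have fewer than $K$ ones. With probability $1-\delta'/2$, all their empirical noisy errors are within $\varepsilon'\theta/2$ of their expectations. In the first case, the table is one of these functions and has empirical error no larger than that of $c$. The expected noisy error of any $h$ is $\eta+(1-2\eta)\Pr[h\ne c]$. Hence the table has error at most $\varepsilon'$.

In the second case, condition on the sample points. The $K$ terms of (2) are independent, and each has mean $(1-2\eta)|c(u)-w|/(K\tau)\ge2/K$. By (3), their sum has variance at most $\delta'/4$. By Chebyshev's inequality, the check fails with probability at most $\delta'/4$. ∎

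### 5.2 Running the Reduction Blind

Fix a $\gamma$-separated mixture $Q$, and put $w=w_1$, $\varepsilon=\gamma^4/4$ and $\delta=1/4$. Let $n=\max\{k,\lceil1/\gamma\rceil,n_0\}$ for a large constant $n_0$. The reduction takes at most $B=n^C$ steps, for an integer constant $C$. The $o(1)$ terms below are made small by the choice of $n_0$.

Let $\mathcal D$ be uniform on $\{0,1\}^n$, and choose the values $c(u)$ independently with mean $w$. Draw the examples $(x_1,y_1),\dots,(x_B,y_B)$ in advance. At a cost of $B^22^{-n}=o(1)$ in probability, we take the $x_i$ to be uniformly random distinct points. The $y_i$ are then independent draws from $Q$, independent of the contexts.

The *real run* uses $A_{c,w}$. The *blind run* uses the same examples and coins and stops after $B$ steps, but it always receives the zero function in the second case. It can be simulated from samples of $Q$ alone.

**Lemma 5.** *With probability at least $1/2$, some call in the blind run satisfies (2).*

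*Proof.* Condition on the examples and coins, which fix the blind run's output. The values $c(u)$ remain independent, and have mean $w$ outside the sample. Every distribution $\hat P$ satisfies
$$w_0\mathrm{TV}(P_0,\hat P)+w_1\mathrm{TV}(P_1,\hat P)\ge\gamma^2 .$$
So the blind output's $\mathrm{err}_{tv}$ has conditional mean at least $\gamma^2(1-B2^{-n})$ and variance at most $2^{-n}$. With probability $1-o(1)$ it is at least $\gamma^2/2$. Pinsker's inequality then gives $\mathrm{err}\ge\gamma^4/2>\varepsilon$.

By Lemma 4, the real run succeeds with probability $3/4-o(1)$. The two runs agree until a call satisfies (2), which proves the claim. ∎

### 5.3 Extracting a Test

*Proof of Theorem 5.* Choose $J\in[B]$ uniformly, and regard it as one of the coins. Let $\lambda$ be the vector of the blind run's $J$th call. Set $\lambda=0$ if there is no such call, or if it falls in the first case. By Lemma 5, (2) holds with probability at least $1/(2B)$.

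Define
$$g(y)=\Pr[c(x_i)=1\mid y_i=y]-w=w_0w_1\frac{P_1(y)-P_0(y)}{Q(y)},\qquad W=\sum_{i=1}^B\lambda_{x_i}\,g(y_i).$$
Note that $|g|\le1$. Given the examples and coins, the left side of (2) is a sum of independent variables with total mean $W$. By (3) and Hoeffding's inequality, it exceeds $W+1/2$ with probability at most $e^{-n^2/2}$. Hence $\Pr[W\ge1/2]\ge1/(4B)$. For the even constant $t=2C+2$, we get
$$\mathbb E\,W^t\ge2^{-t}/(4B).$$

Expand $W^t$ as a sum over tuples $I=(i_1,\dots,i_t)\in[B]^t$. First consider the tuples in which every index that occurs is repeated. Group them by the partition of $[t]$ that they induce. There are at most $t^t$ partitions. Since $\sum_u|\lambda_u|^r\le\|\lambda\|_2^r$ for $r\ge2$, each partition contributes at most $n^{-t}$ in absolute value. For large $n_0$, the total is at most $2^{-t}/(8B)$. So the remaining tuples contribute at least $2^{-t}/(8B)$ to $\mathbb E\,W^t$.

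For such a tuple $I$, let $i$ be its first index that occurs exactly once. Fix the contexts, the coins, and all outcomes other than $y_i$. Let $F_I(y)\in[-1,1]$ be the value of $\prod_{r}\lambda_{x_{i_r}}$ when the blind run is executed with $y_i=y$. Integrating first over $y_i$, the contribution of $I$ is at most
$$\mathbb E\Big|\int F_I\,g\,dQ\Big|=w_0w_1\,\mathbb E\,|P_1(F_I)-P_0(F_I)|$$
in absolute value.

The separator chooses $I$ uniformly among these tuples. It draws the contexts, coins and other outcomes, and outputs the test $(1+F_I)/2$. This test is evaluated by one blind run. Since $w_0w_1\le1/4$, its expected gap is at least $2^{-t}/(4B^{t+1})$, which is inverse polynomial in $k$ and $1/\gamma$. ∎

## 6 Hardness from Noisy Parities

An *LPN sample* with secret $s\in\mathbb F_2^d$ is a pair $(a,\langle a,s\rangle+e)$, where $a$ is uniform and $e\sim\mathrm{Ber}(\eta)$. We fix a rational $\eta\in(0,1/2)$. To solve LPN is to find a uniformly random $s$ with constant probability.

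Let $k=d+1\ge6$. The class $\mathcal P_\oplus$ on $\mathbb F_2^d\times\mathbb F_2$ consists of the uniform distribution $U$ and, for $s\in\mathbb F_2^d$ and $\sigma\in\mathbb F_2$, the distributions
$$P_{s,\sigma}=\text{law of }(a,\ \langle a,s\rangle+\sigma+e),\qquad a\text{ uniform},\quad e\sim\mathrm{Ber}(1/k).$$
It satisfies Assumption 1.

**Lemma 6.** *The class $\mathcal P_\oplus$ is efficiently and properly learnable, but has no separator. Hence, unconditionally, it has no black-box reduction.*

*Proof.* Take $k$ samples from $P_{s,\sigma}$. They are all noiseless with probability at least $1/4$. Independently, the vectors $(a,1)$ form a basis with probability at least $1/4$. Gaussian elimination then finds $(s,\sigma)$. Repeat, add the candidate $U$, and select as in Lemma 1.

The equal mixture of $P_{s,0}$ and $P_{s,1}$ is $\frac12$-separated and equals $U$. So a test computed from its samples is independent of $s$. The gap of the test is at most twice the absolute value of its Fourier coefficient at $(s,1)$. By Parseval's identity, the average gap over $s$ is at most $2^{1-d/2}$. ∎

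We now drop the restriction to black-box reductions.

**Theorem 6 (Formal version of Theorem 2).** *Let $\mathcal C$ be the class of conjunctions. If $(\mathcal C,\mathcal P_\oplus)$ is PwD-learnable, even improperly, then LPN with any fixed noise rate $\eta<1/2$ is solvable in time $2^{O(\sqrt{d\log d})}$.*

### 6.1 Generating Examples from LPN Samples

An *assertion* is a pair $(g,\beta)\in\mathbb F_2^d\times\mathbb F_2$. It is *true* if $\langle g,s\rangle=\beta$. Let $R=O(\log d)$ be the least positive integer such that
$$\nu:=\frac{\eta^{R+1}}{\eta^{R+1}+(1-\eta)^{R+1}}\le\frac1k .$$
Partition the $d$ coordinates into $t$ blocks. Let $v^{(l)}$ denote the vector $v$ with all entries outside block $l$ set to zero.

The following procedure also takes $j\ge0$ fixed extra vectors. They are needed only in Appendix A.

1. Draw LPN samples $(a_i,b_i)$ for $0\le i\le R$, with noise bits $e_i$. Put $v_i=a_i+a_0$ for $i\ge1$.
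2. For each $i\ge1$, choose bits $\beta_{i1},\dots,\beta_{it}$ uniformly subject to
$$\textstyle\sum_l\beta_{il}=b_i+b_0=\langle v_i,s\rangle+e_i+e_0.\tag{4}$$
Form the list $L$ of all assertions $(v_i^{(l)},\beta_{il})$. Append each extra vector, paired with a uniform bit.
3. Choose a uniformly random subset of the entries of $L$, and add their sum to $(a_0,b_0)$. Call the result $(a,b)$.
4. Flip $b$ with probability $(1/k-\nu)/(1-2\nu)$. Output $L$ and the resulting pair $y$.

**Lemma 7.** *The vectors $v_i$ are independent and uniform. Given them, all assertions are true with probability at least $2^{-Rt-j-1}$. Given $L$, the outcome $y$ has law $P_{s,0}$ if all assertions are true, and law $U$ otherwise.*

*Proof.* The vectors $a_0,v_1,\dots,v_R$ are independent and uniform. Let $z$ be the vector of errors $\beta+\langle g,s\rangle$ of the assertions in $L$. By (4), given $e$, the $i$th group of $z$ is uniform subject to having parity $e_i+e_0$. The extra entries of $z$ are uniform. Thus $(z,e)$ is independent of $(a_0,v)$. For fixed $s$, conditioning on $L$ is the same as conditioning on $(v,z)$.

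We have
$$\Pr[z=0\mid e]=\begin{cases}2^{-R(t-1)-j}&\text{if }e_0=e_1=\dots=e_R,\\0&\text{otherwise.}\end{cases}$$
Therefore $\Pr[z=0]\ge(1-\eta)^{R+1}2^{-R(t-1)-j}\ge2^{-Rt-j-1}$, and $\Pr[e_0=1\mid z=0]=\nu$.

Let $\chi$ be the indicator vector of the subset in step 3. Since $a_0$ is uniform, $a$ is uniform and independent of $(v,z,e,\chi)$. Also,
$$b+\langle a,s\rangle=e_0+\langle\chi,z\rangle .$$
If $z\ne0$, this bit is uniform given $(v,z,a)$. If $z=0$, it is $\mathrm{Ber}(\nu)$ given $(v,z,a)$, and step 4 raises the rate to exactly $1/k$. ∎

### 6.2 Recovering the Secret

**Lemma 8.** *Suppose that $P_1=P_{s,0}$, $w_1\ge p$ and $\mathrm{err}(T)\le p/1000$. Then $s$ can be computed from $T$ with probability at least $0.45$, using $\mathrm{poly}(d)$ density evaluations.*

*Proof.* Some $i$ satisfies $\Pr[c=1,h=i]\ge p/2$. Guess this $i$. Then $\mathrm{KL}(P_{s,0}\|\hat P_i)\le1/500$, so $\|P_{s,0}-\hat P_i\|_1\le0.064$.

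Let $f(a)$ be a bit $b$ that maximizes $\hat P_i(a,b)$. Each $a$ with $f(a)\ne\langle a,s\rangle$ contributes at least $(1-2/k)2^{-d}$ to the $L^1$ distance. So $f$ is wrong on at most a tenth of its inputs. For any $u$ and uniform $a$, it follows that $f(a)+f(a+u)=\langle u,s\rangle$ with probability at least $4/5$. Majority votes at the unit vectors $u$ recover $s$ with probability $0.9$. ∎

*Proof of Theorem 6.* Take $j=0$ and $t=\lceil\sqrt{d/R}\rceil$, with blocks of size at most $\lceil d/t\rceil$. Introduce one Boolean variable for each assertion whose vector is supported in a single block. The number of variables is
$$n\le2t\,2^{\lceil d/t\rceil}=2^{O(\sqrt{dR})}.$$

Encode $L$ by the context $x$ that has ones exactly at the assertions in $L$. Let $c_s$ be the conjunction of the negations of all variables that name false assertions. Then $c_s(x)=1$ exactly when every assertion in $L$ is true.

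By Lemma 7, the procedure simulates $\mathrm{Gen}$ for the target $(c_s,U,P_{s,0})$, and
$$w_1\ge p:=2^{-Rt-1}=2^{-O(\sqrt{dR})}.$$
Run the PwD learner with $\varepsilon=p/1000$ and $\delta=1/10$, and apply Lemma 8. This finds $s$ with probability above $1/3$, in time $\mathrm{poly}(n,k,1/p)=2^{O(\sqrt{d\log d})}$. ∎

If the concept class need not be natural, polynomial hardness assumptions suffice. We prove the following in Appendix A.

**Theorem 7.** *Suppose that LPN with some constant noise rate is not solvable in polynomial time, and that the decisional linear assumption holds. Then there is a CN learnable class $\mathcal C$ such that $(\mathcal C,\mathcal P_\oplus)$ is not PwD-learnable.*

## 7 Future Work

We have not proved Theorem 7 from the polynomial hardness of LPN alone. It is also open whether the converse in Theorem 5 holds without the black-box restriction, under a suitable cryptographic assumption. Concepts with more than two values, proposed in [KW17], remain to be studied.

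## Appendix A: Proof of Theorem 7

We use the decisional linear assumption only to obtain three standard primitives [GGM86, GOS12], each with security parameter $d$:

- a pseudorandom function $F_\kappa$;
- a perfectly binding, computationally hiding commitment;
- non-interactive proofs for NP with a common reference string, having perfect completeness, perfect soundness, and computational zero knowledge for polynomially many statements.

We combine them as in a simulatable verifiable random function [CL07].

**The class.** Fix integers $d\ge5$ and $j\ge1$, and put $N=d^j$. A *public string* $\Pi$ contains $d$, $j$, a reference string, a commitment to a key $\kappa$, and vectors $g_1,\dots,g_N\in\mathbb F_2^d$.

A context encodes a tuple $(\Pi',\omega,V,\beta,\pi)$, where $\omega\in[N]^j$, $V=(v_1,\dots,v_R)$ and $\beta\in\mathbb F_2^{R+j}$. It is *valid* for $\Pi$ if $\Pi'=\Pi$ and $\pi$ is an accepted proof that $V=F_\kappa(\omega)$ for the committed key. Its assertions pair the vectors $v_1,\dots,v_R,g_{\omega_1},\dots,g_{\omega_j}$ with the bits of $\beta$.

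Call $\Pi$ *good* if both of the following hold.

- For each $\omega$, at most one $V$ occurs in a valid context.
- The vectors $g_i$ at any $3d$ distinct indices span a subspace of codimension less than $r=\lceil2\log_2N\rceil$.

For an honestly generated $\Pi$, the first property follows from binding and soundness. The second is subspace evasiveness, in the sense of [Gur11]. For random $g_i$, a union bound over subspaces of codimension $r$ and index sets shows that it fails with probability at most $2^{dr}N^{3d}2^{-3dr}\le N^{-d}$.

For good $\Pi$ and $s\in\mathbb F_2^d$, let $c_{\Pi,s}(x)=1$ exactly when $x$ is valid and all its assertions are true. Let $\mathcal C$ consist of these concepts, over all $d$ and $j$. Note that $n\ge N$.

**The class is CN learnable.** We list polynomially many hypotheses, one of which has error at most $\varepsilon/2$, and then choose among them by estimating their errors. All estimates use the simulation of [Kea98].

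If $w_1\le\varepsilon/2$, the zero function is such a hypothesis. Otherwise $\Pi$ appears in a small unlabeled sample with high probability. We try every public string in that sample, with a time limit. Consider the trial with the correct $\Pi$.

For each index $i$ and bit $b$, estimate to within $\varepsilon/(16N)$ the probability that $x$ is positive and asserts $(g_i,b)$ through $\omega$. Call $(i,b)$ *heavy* if the estimate is at least $\varepsilon/(8N)$. Heavy assertions are true. Let $S$ be the set of their indices.

If $|S|\ge3d$, the heavy equations have at most $N^2$ solutions, one of which is $s$. List the corresponding concepts.

If $|S|<3d$, use a table. The positive contexts with $\omega\notin S^j$ have total probability at most $\varepsilon/4$. The label of a valid context depends only on $(\omega,\beta)$. The number of such pairs with $\omega\in S^j$ is at most
$$H=(3d)^j2^{R+j}\le\mathrm{poly}(N).$$
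For each pair, estimate to within $\varepsilon/(16H)$ the probability of a positive context with that pair. Predict 1 on the valid contexts whose pair has estimate at least $\varepsilon/(8H)$. This hypothesis has error at most $\varepsilon/4+3\varepsilon/16\le\varepsilon/2$.

**The pair is not PwD-learnable.** Suppose a polynomial-time learner exists. Fix a large constant $j$ and let $d$ grow. Choose $s$ uniformly and generate $\Pi$ honestly. Generate each example as follows.

1. Draw $\omega$ uniformly, set $V=F_\kappa(\omega)$, and compute an honest proof.
2. Choose $\beta$ as in Section 6.1, with $t=1$ and extra vectors $g_{\omega_1},\dots,g_{\omega_j}$. Here we use the right side of (4), with fresh noise bits.
3. Draw $y$ from $P_{s,0}$ if all assertions are true, and from $U$ otherwise.

When $\Pi$ is good, this is a PwD instance with $w_1\ge p=2^{-R-j-1}$. So the learner and Lemma 8 recover $s$ with probability at least $1/3$ for large $d$.

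We have $n\le d^{j+O(1)}$ and $1/p\le d^{O(1)}$, with implied constants independent of $j$. The learner therefore uses $q\le d^{O(j)}$ examples. There are $d^{j^2}$ values of $\omega$. For $j$ large enough, the probability that one repeats is at most $q^2d^{-j^2}=o(1)$.

Now make four successive changes to the experiment, keeping the learner's time limit.

1. Simulate the reference string and the proofs.
2. Commit to zero instead of $\kappa$.
3. Replace $F_\kappa$ by a random function.
4. Draw a fresh uniform $V$ for every example.

Given $s$, the experiment and the check that $s$ was recovered both run in polynomial time. So the first three changes alter the recovery probability negligibly, by zero knowledge, hiding and pseudorandomness respectively. The fourth matters only if some $\omega$ repeats.

By Lemma 7, the final experiment can be run from LPN samples without knowing $s$. This solves LPN in polynomial time, a contradiction. ∎

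## Appendix B: Examples of Separators

### B.1 A Class Outside Both Earlier Reductions

Let $\mathbb F$ be the field of size $2^d$. Outcomes lie in $\mathbb F^2\times\{0,1\}$, so $k=2d+1$. For a nonvertical line $\ell$ and $p\in[0,1]$, define $P_{\ell,p}$ as follows. With probability $1-2^{-k}$, draw a uniform point of $\ell$ and an independent $\mathrm{Ber}(p)$ bit. Otherwise draw a uniform outcome. Assumption 1 holds.

Two samples determine $\ell$ with constant probability, and $p$ can be estimated from the last bit. By (1) and Lemma 1, the class is efficiently learnable.

*A separator exists.* With equal probability, output either the last bit or the indicator of the line through two samples. If the components have the same line, the first test has gap $\mathrm{TV}(P_0,P_1)$. Otherwise, with probability $\Omega(\gamma^2)$, the second test is the line of $P_0$, whose gap is at least $1/4$.

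*The reverse hypothesis fails.* On a fixed line, the equal mixtures with biases $\{0,1\}$ and $\{1/4,3/4\}$ are the same distribution.

*The forward hypothesis fails.* The points of a random line at distinct abscissas are pairwise independent. So for any fixed event $E$, the variance of $P_{\ell,0}(E)$ is at most $2^{-d}$. For two independent lines, the expected sum of squared gaps over $N$ fixed events is therefore at most $2N2^{-d}$. The lines differ with probability at least $1/2$, and then the distributions are at total variation at least $1/4$. Distinguishing all such pairs with gap $\xi$ requires $N/\xi^2\ge2^{d-2}$.

### B.2 General Gaussians

**Theorem 8 (Formal version of Theorem 3).**

1. *The class of all nondegenerate Gaussians on $\mathbb R^k$ has a separator.*
2. *Let $k\ge2$ and $0<\sigma\le1$. Consider the Gaussians with mean of norm at most 2 and covariance eigenvalues in $[\sigma^2/3,3]$. Suppose that $N$ fixed events include a $\xi$-distinguishing event for every pair with KL divergence at least $1/2$. Then $N/\xi^2=\Omega(\sigma^{-1/2})$.*

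Taking $\sigma=2^{-k}$ disproves the conjecture of [KW17], even for bounded means and covariances.

*Proof of part 1.* Standardize the outcomes by an empirical mean and covariance. To analyze this step, affine invariance lets us assume that $Q$ is isotropic. Each component then has second moment at most $1/\gamma$ in every direction, and hence fourth moment at most $3/\gamma^2$. By Chebyshev's inequality, $\mathrm{poly}(k/\gamma)$ samples ensure the following with probability $1/2$: in the standardized coordinates $u$, the mixture has mean of norm at most 1 and covariance between $I/2$ and $2I$.

Let $\mu_i,\Sigma_i$ be the parameters of the components in these coordinates. Put $\lambda=\sqrt{\gamma/6}$, and let $v$ range over the standard basis vectors and the sums of two distinct ones. Output a random one of the $O(k^2)$ tests
$$\tfrac12\big(1+\cos\lambda\langle v,u\rangle\big),\qquad\tfrac12\big(1+\sin\lambda\langle v,u\rangle\big).$$

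We have $\mathbb E_{P_i}\langle v,u\rangle^2\le6/\gamma$. So the characteristic function of $P_i$ at $\lambda v$ is $e^{z_i}$, where
$$z_i=-\tfrac12\lambda^2v^\top\Sigma_iv+\mathrm i\lambda\langle v,\mu_i\rangle\in[-\tfrac12,0]+\mathrm i[-1,1].$$
The exponential map is bi-Lipschitz on this rectangle. If all gaps are at most $\zeta$, every entry of $\mu_0-\mu_1$ and of $\Sigma_0-\Sigma_1$ is therefore $O(\zeta/\gamma)$. Their Euclidean and Frobenius norms are then at most some $\rho=O(k\zeta/\gamma)$.

The covariance of $Q$ is
$$w_0\Sigma_0+w_1\Sigma_1+w_0w_1(\mu_0-\mu_1)(\mu_0-\mu_1)^\top .$$
For small $\rho$, this forces $\Sigma_0,\Sigma_1\succeq I/4$. The formula for the Gaussian KL divergence then gives $\mathrm{TV}(P_0,P_1)=O(\rho)$. Since the mixture is $\gamma$-separated, some test must have gap $\Omega(\gamma^2/k)$. ∎

*Proof of part 2.* Let $G_{a,b}$ be the law of $(u,\ au+b+\sigma g,\ g')$, where $u,g\in\mathbb R$ and $g'\in\mathbb R^{k-2}$ are independent standard normals. Choose $(a,b)$ uniformly from $[-1,1]^2$. The covariance of the first two coordinates has determinant $\sigma^2$ and trace at most 3. So $G_{a,b}$ and $G_{a,b+\sigma}$ belong to the class, and their KL divergence is $1/2$.

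Fix an event $E$, and define
$$f(u,v)=\Pr[(u,v+\sigma g,g')\in E],\qquad F(u,v)=f(u,v)-f(u,v+\sigma).$$
The squared gap of $E$ for this pair is
$$\mathbb E_{u,u'}\big[F(u,au+b)\,F(u',au'+b)\big],$$
where $u,u'$ are independent standard normals.

Fix $u\ne u'$. Translating $(a,b)$ by $\sigma(1,-u')/(u-u')$ increases $au+b$ by $\sigma$ and leaves $au'+b$ unchanged. So the average of the product over $(a,b)$ is the difference between two means of $f(u,au+b)F(u',au'+b)$, one over the square and one over its translate. This function takes values in $[-1,1]$. The difference is thus at most
$$2\min\Big\{1,\frac{\sigma(1+|u'|)}{2|u-u'|}\Big\}\le2\sqrt{\sigma}\,\sqrt{\frac{1+|u'|}{|u-u'|}} .$$
The last factor has finite expectation, so every fixed event has expected squared gap $O(\sqrt\sigma)$. Summing over the $N$ events gives $\xi^2=O(N\sqrt\sigma)$. ∎
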